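\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=2pt}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pa}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
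\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dett}{\operatorname{det}_2}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}}

\begin{document}

\title[Scattering for KP-II]{A short proof of scattering for the KP-II equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chen's theorem that real solutions of the KP-II equation with localized $L^2$ data of any size scatter, to the same free wave in both time directions. A single scale-invariant hypothesis covers all the Lorentz and mixed Lebesgue classes of that theorem. The main observation is that the Green function of the Lax operator is the extended sine kernel. Its perturbation determinant is therefore the Laplace transform of a centered random variable, and so is log-convex and at least one. This removes the need for the inverse scattering problem, for small data theory and for multilinear estimates.
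\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study real solutions of the Kadomtsev--Petviashvili II equation \cite{KP},
\be\label{kp}
\pa_tu+\pa_x^3u+3\pa_x^{-1}\pa_y^2u+6u\pa_xu=0,\qquad u_{|t=0}=u_0,
\ee
with $X=(x,y)\in\R^2$. Chen \cite{Chen} recently proved that large localized solutions of \eqref{kp} are asymptotically free. Our purpose is to prove this theorem in a few pages, under a slightly weaker hypothesis.

\subsection{The KP-II equation}

\noindent{\it The linear flow.} We write $z=(\xi,\eta)$ and $\hat f(z):=\int e^{-iX\cdot z}f\,dX$. The free group $S(t)$ is the Fourier multiplier $e^{it\omega}$, where $\omega(z):=\xi^3-3\eta^2/\xi$.

\medskip
\noindent{\it Well-posedness.} We use the following results of Bourgain \cite{Bourgain}. Each real $u_0\in L^2$ generates a global solution $u\in C(\R;L^2)$, the $L^2$ norm is conserved, and $u_0\mapsto u(t)$ is continuous on $L^2$ for each $t$. If $u_0$ lies in every $H^s$, then $u\in C(\R;H^s)$ for every $s$, and Duhamel's formula holds.

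\subsection{Large time behavior and inverse scattering}

Small data in the critical space $\dot H^{-1/2,0}$ scatter, by the work of Hadac, Herr and Koch \cite{HHK}. For large data, virial arguments give local decay \cite{MMPP}. The equation is integrable, with Lax operator $\pa_y-\pa_x^2-u$. The associated $\dbar$ problem is due to Ablowitz, Bar Yaacov and Fokas \cite{ABF}, and was made rigorous for small potentials by Wickerhauser \cite{Wick87,Wick88}. Grinevich \cite{Grin} showed that the direct transform is nonsingular for large, real, exponentially decaying potentials.

The only proof of large data scattering known to us is that of \cite{Chen}. It solves the inverse problem, derives a nonlinear Plancherel identity from \cite{HHK} by analytic continuation, and relies on Grinevich's theorem. Rough data are then reached by subtracting up to three Born terms, estimating them in spectral norms adapted to each class of data, and bounding the remainder by multilinear potentials and a bootstrap.

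\subsection{Statement of the results}

For $\rho>0$ and $c\in\R$ let $B(\rho,c):=\{|x+2cy|\le\rho,\ |y|\le\rho^2\}$. We measure localization by the norms
$$N_\rho(f):=\rho^{-5/2}\sup_{c\in\R}\big\|\,|f|\ast\1_{B(\rho,c)}\big\|_{L^2}.$$
Young's inequality, applied in $x$ and then in $y$, gives
\be\label{young}
N_\rho(f)\le4\rho^{2-\frac1{p_x}-\frac2{p_y}}\|f\|_{L^{p_y}_yL^{p_x}_x},\qquad 1\le p_x,p_y\le2 .
\ee
In particular $N_\rho(f)\le4\min(\rho^{1/2}\|f\|_{L^2},\ \rho^{-1}\|f\|_{L^1})$.

\begin{theorem}[Scattering for localized data]\label{thmmain}
Let $u_0\in L^2(\R^2)$ be real, and suppose that
\be\label{hyp}
\lim_{\rho\to\infty}N_\rho(u_0)=0 .
\ee
Then there is $u_+\in L^2(\R^2)$ with $\|u_+\|_{L^2}=\|u_0\|_{L^2}$ such that the solution of \eqref{kp} satisfies
$$\lim_{t\to\pm\infty}\|u(t)-S(t)u_+\|_{L^2}=0 .$$
\end{theorem}

\begin{corollary}[{\cite[Theorem 1.1]{Chen}}]\label{corchen}
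The same conclusion holds if the real function $u_0\in L^2$ belongs to one of the following spaces:
\begin{enumerate}
\item $L^{3/2,4}(\R^2)$;
\item $L^{p_y}_yL^{p_x}_x$, with $1\le p_x<2$, $1\le p_y\le2$ and $\frac1{p_x}+\frac2{p_y}\ge2$;
\item $L^{4/3,2}_y(L^2_x)$.
\end{enumerate}
\end{corollary}

\begin{proof}
We check \eqref{hyp}. In case (ii), the norms $N_\rho$, $\rho\ge1$, are dominated by the mixed norm, and they tend to zero on the dense subspace $C_c^\infty$.

If $0\le\phi\in L^2\cap L^{p,r}$ with $1<p<2$ and $r<\infty$, then $|\{\phi>\lambda\}|=o(\lambda^{-p})$ as $\lambda\to0$. Hence
$$\|\phi\1_{\{\phi>\lambda\}}\|_{L^1}=o(\lambda^{1-p}),\qquad \|\phi\1_{\{\phi\le\lambda\}}\|_{L^2}=o(\lambda^{1-p/2}).$$
In case (i) we take $\phi=|u_0|$ and $\lambda=\rho^{-2}$. This splits $u_0$ into a part of size $o(\rho)$ in $L^1$ and a part of size $o(\rho^{-1/2})$ in $L^2$. In case (iii) we take $\phi(y)=\|u_0(\cdot,y)\|_{L^2}$ and $\lambda=\rho^{-3/2}$. The two parts are then $o(\rho^{1/2})$ in $L^1_yL^2_x$ and $o(\rho^{-1/2})$ in $L^2$. In both cases \eqref{young} gives \eqref{hyp}.
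\end{proof}

\subsection{Comments on the results}

\noindent 1. {\it The hypothesis.} Condition \eqref{hyp} is invariant under the scaling of \eqref{kp}. The proof of the corollary allows any finite second Lorentz index in (i) and (iii). Some hypothesis beyond $L^2$ is needed, by the counterexample in \cite[Theorem 1.2]{Chen}, which we do not revisit.

\medskip
\noindent 2. {\it What is used.} No result of \cite{Chen}, \cite{HHK} or \cite{Grin} enters the proof. Apart from textbook analysis, we quote Bourgain's theorem and the existence of the sine process (Theorem \ref{thmsine}).

\medskip
\noindent 3. {\it Origin of the ideas.} From \cite{Chen} we keep the overall plan, which is to find the weak limit of $S(-t)u(t)$ and show that it has full mass. The pointwise bound on the Green function, the use of the Bers--Vekua similarity principle \cite{Vekua}, and the idea of testing the heat equation against a wave packet also come from there; see \cite{IT} for wave packet testing in general. The Fourier side treatment of the direct problem follows \cite{Wick87}. Perturbation determinants were used for a priori bounds in \cite{KVZ}, and differentiating a determinant in $\bar k$ is an old device \cite{HN}. The estimate \eqref{operatorbound} is an elementary relative of the pseudodifferential bound in \cite{NRT}.

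Determinantal formulas for functionals of nonintersecting paths are well known \cite{BCR}, and determinants of probabilistic origin are known to generate solutions of KP-II \cite{QR,QRo}. We have not seen the sine process used to bound the scattering data of the heat operator.

\subsection{Strategy of the proof}

A real potential $u$ has a scattering coefficient $a(k)$ and a normalized eigenfunction $m(k;X)$, where $k=k_1+ik_2\in\C$. The coefficient is a nonlinear Fourier transform of $u$, and it evolves linearly under \eqref{kp}.

\step1 {\it The determinant.} Let $\beta(k;u)$ be the logarithm of the perturbation determinant. We show that $\beta=\log\E e^{Z}$, where $Z$ is a centered random variable which is linear in $u$. So $\beta$ is nonnegative and convex in $u$, and the direct problem is solvable for every $k$.

\step2 {\it The trace formula.} On the upper half-plane $\beta$ is the Green potential of $|a|^2$. Upper bounds for $\beta$ are thus weighted $L^2$ bounds for $a$. Letting $k\to i\infty$ gives the nonlinear Plancherel identity.

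\step3 {\it Compactness.} Approximate $u_0$ by smooth data, with coefficients $a_n$. Convexity prevents the mass of $a_n$ from escaping to infinity. The inequality $\beta\le(\E Z^2\,\E e^{2Z})^{1/2}$ keeps it away from the real axis: the first factor is an explicit quadratic form, and the second is controlled by \eqref{hyp}. A local estimate then makes $(a_n)$ precompact.

\step4 {\it The scattering state.} The eigenfunctions tend to $1$ as $|t|\to\infty$, by a weak compactness argument. Testing their equation against a truncated plane wave identifies the limit of $S(-t)u(t)$.

\medskip
Section \ref{secgreen} contains Step 1, and Sections \ref{secdirect}, \ref{seccompact} and \ref{secproof} contain Steps 2, 3 and 4.

\medskip
\noindent{\bf Notations}. We write $\jb w:=(1+|w|^2)^{1/2}$ and $\C^+:=\{k_2>0\}$. The area measure on $\C$ is $dA$, and $d\mu:=k_2\,dA$ on $\C^+$. The operators $\pa$ and $\dbar$ are the complex derivatives, in $k$ unless stated otherwise. Sums over $\rho$ run over powers of $2$. We set
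$$\cC h(k):=\frac1\pi\int_\C\frac{h(l)}{k-l}\,dA(l),\qquad \cI h(k):=\frac1\pi\int_\C\frac{h(l)}{|k-l|}\,dA(l),$$
so that $\dbar\,\cC h=h$. The map $\zeta(k):=(-2k_2,-4k_1k_2)$ is a bijection from $\C\setminus\R$ onto $\{\xi\ne0\}$, with Jacobian $8|k_2|$. We put
$$\cF f(k):=\frac{\sgn k_2}{2\pi i}\,\hat f(\zeta(k)).$$
By Plancherel's theorem, $\cF$ maps the real functions of $L^2(\R^2)$ onto $L^2(\mu)$, and $\|f\|_{L^2}=4\|\cF f\|_{L^2(\mu)}$.

\section{The Green function and the determinant}\label{secgreen}

In this section we describe the Green function of the heat operator and identify its perturbation determinant with a Laplace transform.

\subsection{The Green function}

The operator $D_k:=\pa_y-\pa_x^2-2k\pa_x$ has symbol
$$d_k(z)=\xi(\xi+2k_2)+i(\eta-2k_1\xi),\qquad d_k(\zeta(l))=4il_2(k-l).$$
We write $G_k$ both for the Fourier multiplier $1/d_k$ and for its kernel. Note that $G_{\bar k}=\overline{G_k}$. For a function $h$ on $\R^2$, let $[h]$ be the supremum of the integrals of $|h|$ over unit discs. Finally, let $p(x,y):=\1_{\{y>0\}}(4\pi y)^{-1/2}e^{-x^2/4y}$ and
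$$\cK_b(x,y):=\frac1{2\pi}\int_{-b}^be^{isx-s^2y}\,ds-p(x,y).$$

\begin{lemma}[The Green function]\label{lemgreen}
\begin{enumerate}
\item {\em (Symbol).} For every $k$, $1/d_k\in L^1+L^2$, and $[\1_{\{|z|>R\}}/d_k]\to0$ as $R\to\infty$. The map $k\mapsto1/d_k$ is continuous on $\C$ and vanishes at infinity, for the norm $[\,\cdot\,]$.
\item {\em (Kernel).} For $k_2\ge0$ and $\tilde x:=x+2k_1y$,
\be\label{kernel}
\begin{aligned}
G_k(X)&=-e^{-ik_2\tilde x+k_2^2y}\,\cK_{k_2}(\tilde x,y)\\
&=e^{-kx-k^2y}\Big(p(x,y)-\frac1{2\pi i}\int_{\bar k}^ke^{\lambda x+\lambda^2y}\,d\lambda\Big).
\end{aligned}
\ee
\item {\em (Size).} $|G_k(X)|\lesssim(|\tilde x|+|y|^{1/2}+|k_2y|)^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Step 1:} Proof of (i). The bound $|d_k|\ge|\xi(\xi+2k_2)|^{1/3}|\eta-2k_1\xi|^{2/3}$ shows that $[\,|d_k|^{-4/3}]\lesssim1$, uniformly in $k$. For $\lambda>0$ the set $\{|d_k|\le\lambda\}$ is bounded, locally uniformly in $k$. This gives the limit in $R$ and, by uniform integrability on bounded sets, the continuity in $k$. The same set meets each unit disc in measure $O(\lambda/|k|)$. Hence $[1/d_k]\lesssim\lambda^{-1}+(\lambda/|k|)^{1/4}$, which gives the decay. Lastly, integrating first in $\eta$ shows that $(1+|d_k|^2)^{-1}\in L^1$, so that $1/d_k\in L^1+L^2$.

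\step2 Proof of (ii) and (iii). Put $\xi=s-k_2$ and invert the Fourier transform in $\eta$ by residues. This yields
$$G_k(X)=\frac{\sgn y}{2\pi}\int_{\{(s^2-k_2^2)y>0\}}e^{i(s-k_2)\tilde x}\,e^{-(s^2-k_2^2)y}\,ds .$$
Evaluating the Gaussian integral over $\R$ when $y>0$ gives the first line of \eqref{kernel}. The substitution $\lambda=k_1+is$ gives the second. The weight $e^{-(s^2-k_2^2)y}$ is at most $1$ and is monotone on each half of the domain, so one integration by parts gives the bound $C/|\tilde x|$. With $r:=||s|-k_2|$, the weight is also at most $e^{-(r^2+k_2r)|y|/2}$, which gives the two other bounds.
\end{proof}

\subsection{The perturbation determinant}

For real $u\in C_c^\infty(\R^2)$ let $q:=|u|^{1/2}$ and $\tilde q:=q\sgn u$, and let $Q_k:=qG_k\tilde q$, acting on $L^2$. Since $p\in L^2_{\rm loc}$, the second line of \eqref{kernel} shows that $Q_k$ is a smooth function of $k\in\overline{\C^+}$ with values in the Hilbert--Schmidt class. We also introduce the norm
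$$\|f\|_*:=\big\|\,|f|\,\big\|_{\dot H^{-1/8}},\qquad \|f\|_*^2=C\iint\frac{|f(X)||f(X')|}{|X-X'|^{7/4}}\,dX\,dX'.$$
The kernel is positive, so $\|f\|_{\dot H^{-1/8}}\le\|f\|_*$.

\begin{lemma}[Two quadratic estimates]\label{lemHS}
For $k_2\ge0$,
$$\|Q_k\|_\HS^2\lesssim\sum_\rho\frac{N_\rho(u)^2}{1+k_2\rho},\qquad \|f\|_*^2\lesssim\|f\|_{L^2}^2+\sum_{\rho\ge1}\rho^{-1/2}N_\rho(f)^2 .$$
\end{lemma}

\begin{proof}
Let $B=B(\rho,c)$. Since $\1_B\le\rho^{-3}\1_B\ast\1_B$, the Cauchy--Schwarz inequality gives, for every translate $B'$ of $B$,
$$\iint_{\{X-X'\in B'\}}|f(X)||f(X')|\,dX\,dX'\le\rho^2N_\rho(f)^2 .$$
Cover the set $\{\rho^2/4<|y|\le\rho^2\}$ by the translates $B(\rho,k_1)+(2j\rho,0)$, $j\in\mathbb Z$. On its intersection with the $j$-th one, $|G_k|^2\lesssim\rho^{-2}(1+|j|+k_2\rho)^{-2}$. Summing over $j$ and $\rho$ proves the first bound.

For the second, $|X|^{-7/4}$ is integrable on the unit disc. The annulus $\{\rho^2/4<|X|\le\rho^2\}$, $\rho\ge1$, is covered by $O(\rho)$ translates of $B(\rho,0)$, and $|X|^{-7/4}\lesssim\rho^{-7/2}$ on it.
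\end{proof}

We recall some facts from \cite[Chapter 9]{Simon}. For a Hilbert--Schmidt operator $Q$ with eigenvalues $\lambda_j$, the determinant $\dett(1-Q):=\prod(1-\lambda_j)e^{\lambda_j}$ is holomorphic in $Q$, and its modulus is at most $\exp(\frac12\|Q\|_\HS^2)$. It vanishes exactly when $1-Q$ is not invertible. Elsewhere, the differential of its logarithm is $-\tr[((1-Q)^{-1}-1)\,dQ]$. The Hilbert--Carleman formula states that, for all $s\in\C$,
\be\label{carleman}
\dett(1-sQ_k)=\sum_{n\ge0}\frac{s^n}{n!}\int\det\big[-G_k(X_i-X_j)\1_{\{i\ne j\}}\big]_{i,j=1}^n\prod_{i=1}^nu(X_i)\,dX_i .
\ee

The function $\cK_b$ is the extended sine kernel. It describes the bulk limit of noncolliding Brownian motions.

\begin{theorem}[The sine process \cite{NF,KT07}]\label{thmsine}
For every $b>0$ there is a random family $(\Pi_y)_{y\in\R}$ of locally finite counting measures on $\R$, vaguely continuous in $y$, with the following property. For distinct $y_1,\dots,y_n$ and $f_1,\dots,f_n\in C_c(\R)$,
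\be\label{sine}
\E\prod_{i=1}^n\int f_i\,d\Pi_{y_i}=\int\det\big[\cK_b(x_i-x_j,y_i-y_j)\big]_{i,j=1}^n\prod_{i=1}^nf_i(x_i)\,dx_i .
\ee
\end{theorem}

The kernel was obtained in \cite{NF}; the process and its continuity are treated in \cite{KT07}. The usual normalization, displayed in \cite[(1.3)]{KT10}, has $b=\pi$ and time variable $2y\ge0$. The form above follows by scaling and stationarity.

For $k\in\C^+$ we take $b=k_2$ and define a real random variable, linear in $u$, by
$$Z_k(u):=\iint u(x-2k_1y,y)\Big(\Pi_y(dx)-\frac{k_2}\pi\,dx\Big)dy .$$

\begin{proposition}[The determinant as a Laplace transform]\label{proplaplace}
Let $u\in C_c^\infty$ be real. Then $\dett(1-Q_k)\ge1$ for every $k\in\C$, with equality for real $k$. For $k\in\C^+$, we have $\E Z_k(u)=0$ and
$$\beta(k;u):=\log\dett(1-Q_k)=\log\E\,e^{Z_k(u)}.$$
In particular $u\mapsto\beta(k;u)$ is convex, and $0\le\beta(k;u)\le\frac12\|Q_k\|_\HS^2$.
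\end{proposition}

\begin{proof}
Let $k\in\C^+$ and $Z:=Z_k(u)$. The diagonal entries in \eqref{sine} equal $b/\pi$. Expanding the determinant along its diagonal, we see that replacing each $\Pi_{y_i}$ by $\Pi_{y_i}-\frac b\pi dx$ amounts to replacing these entries by $0$. We integrate over $y_1,\dots,y_n$, which are distinct outside a null set. Fubini's theorem applies, because $\cK_b\in L^2_{\rm loc}$ makes the determinants locally integrable.

The exponential factor in the first line of \eqref{kernel} cancels in a determinant. So $\E Z^n$ is the $n$-th integral in \eqref{carleman}, and in particular $\E Z=0$. Since that series is entire, $\E\cosh Z<\infty$, and its sum at $s=1$ is $\E e^Z$. Jensen's inequality gives $\E e^Z\ge1$, and H\"older's inequality gives the convexity.

For real $k$, $G_k$ vanishes on $\{y<0\}$. The matrices in \eqref{carleman} are then strictly triangular once the $y_i$ are ordered, and the determinant equals $1$. The case $k_2<0$ follows by conjugation.
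\end{proof}

\section{The direct problem}\label{secdirect}

We now construct the eigenfunctions and the scattering coefficient. Compact support is destroyed by the flow, so we work in a class defined on the Fourier side. For $N\ge3$, let $\cA_N$ be the space of functions with $\jb z^N\hat f\in C_0(\R^2)$, normed by $\|f\|_N:=\sup\jb z^N|\hat f|$. It contains $C^\infty_c$ as a dense subspace. Let $\cA:=\bigcap_N\cA_N$.

\subsection{Eigenfunctions and their evolution}

Put
\be\label{defP}
P(k;t,X):=e^{iX\cdot\zeta(k)+it\omega(\zeta(k))}=e^{\bar\Phi-\Phi},\qquad \Phi:=kx+k^2y-4k^3t,
\ee
and $P_0:=P_{|t=0}=e^{-2ik_2\tilde x}$.

\begin{proposition}[The direct problem]\label{propdirect}
Let $u\in\cA$ be real.
\begin{enumerate}
\item {\em (Solvability).} For all $k\in\C$ and $N\ge3$, $1-uG_k$ is invertible on $\cA_N$, and its inverse is bounded uniformly in $k$.
\item {\em (Eigenfunction).} Let $f_k:=(1-uG_k)^{-1}u$, $m:=1+G_kf_k$ and $a(k):=\cF f_k(k)$. Then $f_k=um$, $D_km=um$, $a(\bar k)=\overline{a(k)}$, and $|a|\lesssim_N\jb\zeta^{-N}$. Moreover $m-1\in C_0(\C)$ for each $X$, and
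\be\label{dbar}
\dbar m=aP_0\overline m\qquad\mbox{in }\mathcal D'(\C).
\ee
\item {\em (Similarity principle).} For each $X$, $m=e^\sigma$ with $\sigma=\cC(aP_0e^{\bar\sigma-\sigma})$. In particular $|\sigma|\le\cI|a|$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf Step 1:} Proof of (i). Since $\jb z^N\lesssim\jb{z-z'}^N+\jb{z'}^N$, every Fourier multiplier $h$ satisfies
\be\label{product}
\|u\,h(D)f\|_N\lesssim_N[h]\,\|u\|_N\|f\|_N .
\ee
If $\hat u$ and $h$ are bounded and compactly supported, the operator $u\,h(D)$ is compact on $\cA_N$ by the Arzel\`a--Ascoli theorem. By \eqref{product} and Lemma \ref{lemgreen} (i), $uG_k$ is therefore compact, norm continuous in $k$, and tends to zero as $|k|\to\infty$. So it suffices to show that $1-uG_k$ is injective for each $k$.

Let $U$ and $V$ be the multipliers $|d_k|^{-1/2}$ and $|d_k|^{1/2}/d_k$, so that $G_k=VU$. The operator $\tilde Q:=UuV$ satisfies
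$$\|\tilde Q\|_\HS^2=C\iint\frac{|\hat u(z-z')|^2}{|d_k(z)||d_k(z')|}\,dz\,dz'\lesssim_k\|u\|_N^2,$$
by Young's inequality and $1/d_k\in L^1+L^2$. If $u\in C_c^\infty$, then $qV$ and $U\tilde q$ are bounded on $L^2$, since $|d_k|^{-1/2}\in L^2+L^\infty$. The products $Q_k=(qV)(U\tilde q)$ and $\tilde Q=(U\tilde q)(qV)$ have the same nonzero eigenvalues, with multiplicities. Thus $\dett(1-\tilde Q)\ge1$ by Proposition \ref{proplaplace}, and by density this holds for all real $u\in\cA$. If now $f=uG_kf$ with $f\in\cA_N$, then $Uf\in L^2$ is fixed by $\tilde Q$. Hence $f=0$.

\step2 Proof of (ii). All the claims except \eqref{dbar} follow from (i), Lemma \ref{lemgreen} (i) and $G_{\bar k}=\overline{G_k}$. By \eqref{product}, $m$ and $a$ depend continuously on $u\in\cA_3$ in the uniform norm. So we may assume that $u\in C_c^\infty$.

Let $k\in\C^+$. The two lines of \eqref{kernel} give, respectively, $P_0\overline{G_k}=G_k$ and $\dbar G_k=P_0/2\pi i$. The first identity turns $m=1+G_k(um)$ into $P_0\overline m=P_0+G_k(uP_0\overline m)$. Therefore
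\be\label{rankone}
\begin{gathered}
(1-Q_k)^{-1}q=qm,\qquad (1-Q_k)^{-1}(qP_0)=qP_0\overline m,\\
(\dbar Q_k)h=\frac{qP_0}{2\pi i}\int\overline{P_0}\,\tilde qh\,dX .
\end{gathered}
\ee
Since $a=\frac1{2\pi i}\int\overline{P_0}\,um\,dX$, differentiating the first formula gives $\dbar(qm)=aqP_0\overline m$. It follows that
$$\dbar m=(\dbar G_k)\ast(um)+aG_k(uP_0\overline m)=aP_0\overline m .$$
By conjugation the same holds for $k_2<0$. As $m$ is continuous across the real axis, \eqref{dbar} follows.

\step3 Proof of (iii). Let $g:=aP_0\overline m/m$ where $m\neq0$, and $g:=0$ elsewhere. The change of variables $z=\zeta(l)$ writes $\sigma:=\cC g$ as the integral of $1/d_k$ against a function bounded by $C\jb z^{-3}$. Hence $\sigma\in C_0(\C)$, by Lemma \ref{lemgreen} (i). Both $m$ and $\sigma$ are continuous with bounded $\dbar$-derivatives, and $\dbar(e^{-\sigma}m)=0$. By Liouville's theorem, $e^{-\sigma}m=1$.
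\end{proof}

We write $a_u$ for the coefficient of $u$ when the potential varies.

\begin{proposition}[Time evolution]\label{proptime}
Let $u_0\in C_c^\infty$ be real, with $\int u_0\,dx=0$ for every $y$. Then the solution of \eqref{kp} satisfies $u(t)\in\cA$ and $a_{u(t)}=e^{it\omega\circ\zeta}a_{u_0}$.
\end{proposition}

\begin{proof}
Duhamel's formula reads
$$\hat u(t)=e^{it\omega}\hat u_0-3i\xi\int_0^te^{i(t-s)\omega}\,\widehat{u^2}(s)\,ds .$$
The function $\widehat{u^2}(s)$ is continuous and rapidly decreasing, because $u(s)$ lies in every Sobolev space. So $\hat u(t)$ is continuous and is $O(|\xi|\jb z^{-N})$ for all $N$, locally uniformly in $t$. Consequently $\pa_t\hat u$ and $\hat w:=\eta\hat u/\xi$ are $O(\jb z^{-N})$, and $u$ is locally Lipschitz in $t$ with values in each $\cA_N$.

Fix $k\notin\R$. By \eqref{product} and Proposition \ref{propdirect} (i), $f_k$ is also locally Lipschitz in $t$ with values in each $\cA_N$. Thus the $X$-derivatives of $u$, $w$ and $m$ are bounded, and those of $u$ and $m$ are locally Lipschitz in $t$. This justifies the following use of the Lax pair. Since $w_x=u_y$ and $u_t+u_{xxx}+6uu_x+3w_y=0$, the operator $D_k-u$ commutes with
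$$M_k:=\pa_t+4\big((\pa_x+k)^3-k^3\big)+6u(\pa_x+k)+3u_x+3w .$$
So $g:=M_km$ solves $D_kg=ug$. For almost every $t$ we have $\jb z^N\hat g\in L^1$ for all $N$. Hence $ug\in\cA$ and $g=G_k(ug)$, and Proposition \ref{propdirect} (i) forces $g=0$.

The Fourier transform of $m-1$ is $\hat f_k/d_k$. Since $\hat u$ and $\hat w$ are bounded and $\jb z\hat f_k/d_k\in L^1$, the last three terms of $M_km$ have bounded Fourier transforms. Integrating $M_km=0$ in time and multiplying by $d_k$, we get
$$\hat f_k(t,z)=e^{-4t((i\xi+k)^3-k^3)}\hat f_k(0,z)+O(|d_k(z)|)$$
near $z=\zeta(k)$. At that point $d_k=0$ and $i\xi+k=\bar k$. Since $\hat f_k$ is continuous in $z$ and $4(k^3-\bar k^3)=i\omega(\zeta(k))$, the claim follows.
\end{proof}

\subsection{The trace formula}

The Green potential of a function or measure $h\ge0$ on $\C^+$ is
$$\cG h(k):=\frac2\pi\int_{\C^+}\log\frac{|k-\bar l|}{|k-l|}\,h(l)\,dA(l),\qquad \Delta\cG h=-4h .$$
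Its kernel is symmetric and equals $\frac1\pi\log(1+4k_2l_2/|k-l|^2)$. We need one consequence of the Riesz decomposition theorem \cite[Chapter 4]{AG}. If $H$ is bounded and continuous on $\overline{\C^+}$, superharmonic on $\C^+$ and zero on $\R$, then
\be\label{riesz}
H=\cG(-\tfrac14\Delta H).
\ee
Indeed, the greatest harmonic minorant of $H$ is bounded and has zero boundary values, so it vanishes.

\begin{proposition}[Trace formula and Plancherel identity]\label{proptrace}
For real $u\in C_c^\infty$ and $k\in\C^+$,
$$\beta(k;u)=\cG(|a_u|^2)(k),\qquad \E Z_k(u)^2=2\,\cG(|\cF u|^2)(k),\qquad \|u\|_{L^2}=4\|a_u\|_{L^2(\mu)} .$$
\end{proposition}

\begin{proof}
{\bf Step 1:} The first two identities. By \eqref{rankone},
$$\dbar\beta=-\tr\big[((1-Q_k)^{-1}-1)\,\dbar Q_k\big]=-\frac1{2\pi i}\int u(\overline m-1)\,dX .$$
Since $\beta$ is real, $\pa\beta=\frac1{2\pi i}\int u(m-1)\,dX$. Then \eqref{dbar} gives
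$$\dbar\pa\beta=\frac a{2\pi i}\int uP_0\overline m\,dX=-|a|^2 .$$
By \eqref{young}, $N_\rho(u)^2\lesssim\min(\rho,\rho^{-2})$, so Lemma \ref{lemHS} gives $\|Q_k\|_\HS^2\lesssim\jb{k_2}^{-3/4}$. Thus $\beta$ is bounded. It is continuous up to $\R$ and vanishes there, so \eqref{riesz} yields the first identity.

Apply this identity to $su$, divide by $s^2$ and let $s\to0$. By the Neumann series, $a_{su}/s\to\cF u$, with the majorant $C\jb\zeta^{-3}$. This gives the second identity.

\step2 The Plancherel identity. For small $\|Q_k\|_\HS$ we have $\beta=-\sum_{n\ge2}\frac1n\tr Q_k^n$, whose quadratic term is $\frac12\E Z_k^2$. By Step 1, as $b\to\infty$,
$$\cG(|a|^2)(ib)-\cG(|\cF u|^2)(ib)=O(\|Q_{ib}\|_\HS^3)=O(b^{-9/8}).$$
It remains to note that $b\,\cG h(ib)\to\frac4\pi\int h\,d\mu$ whenever $0\le h\lesssim\jb\zeta^{-6}$. The disc $\{|l-ib|<b/2\}$ contributes $O(b^{-3})$. Outside it, $b$ times the kernel is $O(l_2)$ and tends to $4l_2/\pi$, so dominated convergence applies.
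\end{proof}

\section{Uniform bounds and compactness of the coefficients}\label{seccompact}

From now on $u_0$ is as in Theorem \ref{thmmain}. Let $g_n$ be the convolution of $u_0\1_{\{|X|\le n\}}$ with a nonnegative mollifier of scale $1/n$. Let $\lambda\in C^\infty_c(\R)$ be nonnegative with integral $1$, and set
$$u_n(x,y):=g_n(x,y)-\int g_n(x-ns,y)\lambda(s)\,ds .$$
The functions $u_n$ satisfy the assumptions of Proposition \ref{proptime}, and $u_n\to u_0$ in $L^2$. Each $N_\rho$ is a translation invariant norm which is monotone in $|f|$, so $N_\rho(u_n)\le2N_\rho(u_0)$. Therefore Lemma \ref{lemHS}, \eqref{young} and \eqref{hyp} give
\be\label{logbound}
\|Q_k[u_n]\|_\HS^2\le C+\frac1{40}\log\frac1{k_2},\qquad 0<k_2\le1 .
\ee
Here and below, constants may depend on $u_0$ but not on $n$. The second bound of Lemma \ref{lemHS} and dominated convergence show that $(u_n)$ is a Cauchy sequence for $\|\cdot\|_*$. We write $a_n$ and $m_n$ for the coefficient and the eigenfunction of $u_n$. By Proposition \ref{proptrace}, $(a_n)$ is bounded in $L^2(\mu)$.

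\subsection{Uniform bounds}

\begin{proposition}[Uniform bounds]\label{proptight}
\begin{enumerate}
\item {\em (Near the real axis).} For $0<b\le1$,
$$\int_{\{k_2\le b\}}\frac{|a_n|^2}{\jb k^2}\,d\mu\lesssim b^{1/10},\qquad \int_{\{|k_2|\le b\}}\frac{|a_n|}{\jb k}\,dA\lesssim b^{1/80}.$$
\item {\em (At infinity).} $\displaystyle\lim_{R\to\infty}\sup_n\int_{\{|k|>R\}}|a_n|^2\,d\mu=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf Step 1:} Proof of (i). Let $k=k_1+ib$ and $Z:=Z_k(u_n)$. We use $\log s\le s-1$ and $e^Z-1\le Ze^Z$. We also use $\E e^{2Z}\le\exp(2\|Q_k\|_\HS^2)$, which is Proposition \ref{proplaplace} for $2u_n$. With \eqref{logbound}, these give
$$\beta(k;u_n)\le\E(Ze^Z)\le(\E Z^2)^{1/2}(\E e^{2Z})^{1/2}\lesssim b^{-1/40}(\E Z^2)^{1/2}.$$
We integrate against $dk_1/(1+k_1^2)$. By Poisson's formula, the kernel of $\cG$ integrates to
$$H_b(l)=\log\Big(1+\frac{4\min(b,l_2)(1+\max(b,l_2))}{l_1^2+(1+|b-l_2|)^2}\Big)\sim\frac{\min(b,l_2)\jb{l_2}}{\jb l^2}.$$
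Hence Proposition \ref{proptrace} and the Cauchy--Schwarz inequality give
$$\int_{\C^+}H_b|a_n|^2\,dA\lesssim b^{-1/40}\Big(\int_{\C^+}H_b|\cF u_n|^2\,dA\Big)^{1/2}.$$
If $l_2\ge1$, then $H_b/l_2\lesssim b$. If $l_2\le1$, then $H_b/l_2\lesssim(b/|\zeta(l)|)^{1/4}$, since $|\zeta(l)|\le4l_2\jb l$. The last integral is thus at most $Cb^{1/4}(\|u_n\|_{L^2}^2+\|u_n\|_*^2)$. As $\frac18-\frac1{40}=\frac1{10}$, the first bound follows.

On the strip $\Sigma:=\{b/2<k_2\le b\}$, H\"older's inequality gives
$$\int_\Sigma\frac{|a_n|}{\jb k}\,dA\le\Big(\int_\Sigma\frac{|a_n|^2}{\jb k^2}\,dA\Big)^{\frac18}\Big(\int_\Sigma|a_n|^2\,dA\Big)^{\frac38}\Big(\int_\Sigma\frac{dA}{\jb k^{3/2}}\Big)^{\frac12}\lesssim b^{-\frac9{80}-\frac38+\frac12}=b^{\frac1{80}}.$$
Summing over dyadic strips and using $a_n(\bar k)=\overline{a_n(k)}$ proves the second bound.

\step2 Proof of (ii). The function $\min(l_2,R^2l_2/|l|^2)$ is a minimum of two harmonic functions. By \eqref{riesz} it equals $\cG\nu_R$ for a positive measure $\nu_R$. Hence, for real $u\in C_c^\infty$,
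$$\Lambda_R(u):=\int\min(1,R^2/|l|^2)\,|a_u|^2\,d\mu=\int\beta(k;u)\,d\nu_R(k).$$
This is a convex function of $u$, and $0\le\Lambda_R(u)\le\|u\|_{L^2}^2/16$. A convex function bounded on a ball is Lipschitz on a smaller ball. Explicitly, if $u\neq v$ have $L^2$ norm at most $L$ and $\theta:=\|u-v\|_{L^2}/2L$, then
$$\Lambda_R(u)\le(1-\theta)\Lambda_R(v)+\theta\Lambda_R\Big(v+\frac{u-v}\theta\Big)\le\Lambda_R(v)+L\|u-v\|_{L^2}.$$
So the functions $E_R(u):=\|u\|_{L^2}^2/16-\Lambda_R(u)$ are Lipschitz on bounded sets, uniformly in $R$. By the Plancherel identity, $E_R(u_n)\to0$ as $R\to\infty$ for each $n$. Since $(u_n)$ is Cauchy in $L^2$, the convergence is uniform in $n$. Finally, $E_R(u_n)\ge\frac34\int_{\{|k|>2R\}}|a_n|^2\,d\mu$.
\end{proof}

\subsection{Compactness}

For a function $h$ on $\C$ with $h(\bar k)=\overline{h(k)}$, let
$$\|h\|_\sharp:=\|h\|_{L^2(\mu)}+\int_\C\jb k^{-1}|h|\,dA .$$
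By the Cauchy--Schwarz inequality, the part of the last integral over $\{|k_2|>b\}$ is at most $C_b\|h\|_{L^2(\mu)}$. So Proposition \ref{proptight} (i) shows that $\|a_n\|_\sharp$ is bounded.

\begin{lemma}[Exponential integrability]\label{lemexp}
For every compact $K\subset\C^+$ and $s<\infty$, the norm of $e^{\cI|h|}$ in $L^s(K)$ is bounded in terms of $K$, $s$ and an upper bound for $\|h\|_\sharp$.
\end{lemma}

\begin{proof}
Let $K'\subset\C^+$ be a compact neighborhood of $K$. On $K$ we have $\cI|h|\le C\|h\|_\sharp+\cI(|h|\1_{K'})$. For $j\ge2$, the norm of $1/|k|$ in $L^{2j/(j+2)}$ of a fixed disc is $O(\sqrt j)$. Young's inequality therefore gives $\|\cI(|h|\1_{K'})\|_{L^j(K)}\lesssim\sqrt j\,\|h\|_{L^2(K')}$. It remains to sum the exponential series.
\end{proof}

\begin{proposition}[A limit coefficient]\label{proplimit}
After extraction of a subsequence, $a_n$ converges in $\|\cdot\|_\sharp$ and almost everywhere to a function $a$ with $4\|a\|_{L^2(\mu)}=\|u_0\|_{L^2}$. Moreover $|a_n|\le W$ for a fixed function $W$ with $\|W\|_\sharp<\infty$.
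\end{proposition}

\begin{proof}
Fix a compact set $K\subset\C^+$ and $\theta\in C^\infty_c(\C^+)$ equal to $1$ on $K$. By Proposition \ref{propdirect}, for all $X$,
$$|\dbar(\theta m_n)|\le V_n:=C(1+|a_n|)\,e^{\cI|a_n|}\,\1_{\supp\theta}.$$
The functions $V_n$ do not depend on $X$, and they are bounded in $L^{9/5}(\C)$ by Lemma \ref{lemexp}. For $g\in C_c^\infty(\R^2)$ let
$$c_n[g](k):=\frac1{2\pi i}\int g\,\overline{P_0}\,m_n\,dX,\qquad\mbox{so that}\quad a_n=c_n[u_n]\ \mbox{ on }\C^+ .$$

\step1 An operator bound. We claim that
\be\label{operatorbound}
\|c_n[g]\|_{L^2(K)}\lesssim_K\|g\|_* .
\ee
Let $f$ be bounded and supported in $K$. Since $m_n=\cC\dbar(\theta m_n)$ on $K$,
$$\Big|\int f\,c_n[g]\,dA\Big|\lesssim\int V_n(l)\int|g||h_l|\,dX\,dA(l),$$
where
$$h_l(X):=\int\frac{f(k)}{k-l}\,e^{iX\cdot(\zeta(l)-\zeta(k))}\,dA(k).$$
Taking the modulus does not increase the norm of $\dot H^{1/8}$, as one sees from its expression by differences. Hence $\int|g||h_l|\lesssim\|g\|_*\|h_l\|_{\dot H^{1/8}}$. By Plancherel's theorem, for $l\in\supp\theta$,
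$$\|h_l\|_{\dot H^{1/8}}^2\lesssim\int\frac{|f(k)|^2}{|k-l|^{7/4}}\,dA(k).$$
Since $|k|^{-7/4}\in L^{9/8}_{\rm loc}$, the function $l\mapsto\|h_l\|_{\dot H^{1/8}}$ has norm $O(\|f\|_{L^2})$ in $L^{9/4}(\supp\theta)$. H\"older's inequality in $l$ proves \eqref{operatorbound}.

\step2 Extraction. For fixed $g$ we have $|\dbar(\theta c_n[g])|\lesssim_gV_n$. So $\theta c_n[g]$ is bounded in $W^{1,9/5}$, and is precompact in $L^2$ by Rellich's theorem. Write
$$a_n=c_n[u_j]+c_n[u_n-u_j].$$
By \eqref{operatorbound}, the last term is small in $L^2(K)$, uniformly in $n\ge j$, when $j$ is large. Hence $(a_n)$ is precompact in $L^2(K)$. As $K$ is arbitrary, Proposition \ref{proptight} shows that $(a_n)$ is precompact in $L^2(\mu)$, and then for $\|\cdot\|_\sharp$.

Choose a subsequence and a limit $a$ with $\sum_n\|a_n-a\|_\sharp<\infty$, and set $W:=|a|+\sum_n|a_n-a|$. The norm of $a$ is obtained by passing to the limit in the Plancherel identity.
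\end{proof}

\section{Proof of Theorem \ref{thmmain}}\label{secproof}

Let $a$ and $W$ be given by Proposition \ref{proplimit}. We define the real function $u_+\in L^2$ by $\cF u_+=a$, so that $\|u_+\|_{L^2}=\|u_0\|_{L^2}$.

Fix a sequence with $|t_j|\to\infty$. By the continuity of the flow, we can pass to a further subsequence of the data, denoted by $(u_j)$, whose solutions satisfy
\be\label{diagonal}
\|u_j(t_j)-u(t_j)\|_{L^2}\to0 .
\ee
In this section $m_j$ denotes the eigenfunction of $u_j(t_j)$, and $P_j:=P(\cdot;t_j,\cdot)$. By Propositions \ref{propdirect} and \ref{proptime},
\be\label{system}
\begin{gathered}
D_km_j=u_j(t_j)\,m_j,\qquad \dbar m_j=a_jP_j\overline{m_j},\\
m_j=e^{\sigma_j},\qquad \sigma_j=\cC\big(a_jP_je^{\bar\sigma_j-\sigma_j}\big).
\end{gathered}
\ee
In particular $|m_j|$ and $|m_j-1|$ are at most $e^{\cI W}$.

\subsection{Decay of the eigenfunctions}

The second derivative in $k_1$ of the phase of $P$ is $48tk_2$. By van der Corput's lemma for $\varphi\in C_c^\infty(\C\setminus\R)$, and then by density,
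\be\label{RL}
\sup_X\Big|\int\varphi\,P_j\,dA\Big|\to0\qquad\mbox{for every }\varphi\in L^1(\C).
\ee

\begin{lemma}[Decay of the eigenfunctions]\label{lemdecay}
The functions $\eps_j(k):=\sup_X|m_j(k;X)-1|$ tend to zero in $L^2_{\rm loc}(\C^+)$.
\end{lemma}

\begin{proof}
We have $\cI W<\infty$ almost everywhere, and $\eps_j\le e^{\cI W}\in L^2_{\rm loc}(\C^+)$. So it suffices to show that $\sigma_j(k^0;X_j)\to0$ whenever $\cI W(k^0)<\infty$, for an arbitrary sequence $(X_j)$.

We evaluate all functions at $X_j$, and write $\sigma_j=\cC(W\psi_j)$ with $|\psi_j|\le1$. Every subsequence has a further subsequence along which $\psi_j$ converges weakly-$*$ in $L^\infty$. Along it, $\sigma_j$ converges at each point where $\cI W$ is finite. Call the limit $\sigma$. By dominated convergence,
$$\sigma_j(k^0)=\frac1\pi\int\frac{a\,e^{\bar\sigma-\sigma}}{k^0-l}\,P_j\,dA(l)+o(1),$$
and the integral tends to zero by \eqref{RL}.
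\end{proof}

\subsection{The scattering state}

We use the velocity variable $v:=X/t$ and the polynomial
$$\gamma(k,v):=v_1+2kv_2-12k^2 .$$
By \eqref{defP}, $\dbar\,\overline P=-t\bar\gamma\,\overline P$. For fixed $k\in\C^+$, the map $v\mapsto\gamma$ is an affine bijection from $\R^2$ onto $\C$, with Jacobian $2k_2$.

\begin{lemma}[An oscillatory integral]\label{lemosc}
Let $K\subset\C^+$ be compact, $0<r\le1$ and $|t|\ge1$. Let $F(k,v)$ be continuous and supported in $\{k\in K,\ |\gamma|\le r\}$, with $|F|\le F_0(k)$ and $|\dbar F|\le F_1(k)$. Then
$$\Big\|\int F(k,X/t)\,\overline P\,dA(k)\Big\|_{L^2(dX)}\lesssim_K\|F_0\|_{L^2(K)}+r^{2/3}\|F_1\|_{L^{3/2}(K)} .$$
\end{lemma}

\begin{proof}
{\bf Step 1:} Integration by parts. Put
$$\lambda:=|\gamma|^2+|t|^{-1},\qquad \kappa:=\frac\gamma{t\lambda},\qquad \tau:=\dbar\kappa+\frac1{|t|\lambda}.$$
Then $\overline P=-\kappa\,\dbar\,\overline P+(|t|\lambda)^{-1}\overline P$, so that $\int F\overline P=\int(\kappa\,\dbar F+\tau F)\overline P$. Using this identity once more, for $\tau F$, we get
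$$\int F\,\overline P\,dA=\int\big(\kappa(1+\tau)\,\dbar F+(\kappa\,\dbar\tau+\tau^2)F\big)\overline P\,dA .$$
On the support of $F$, the quantities $v$, $\lambda$ and the derivatives of $\gamma$ are bounded. Hence
$$|\kappa|\le|t|^{-1}\lambda^{-1/2},\qquad |\tau|\lesssim(|t|\lambda)^{-1}\le1,\qquad |\dbar\tau|\lesssim|t|^{-1}\lambda^{-3/2}.$$
It follows that
\be\label{twokernels}
|t|\,\Big|\int F\,\overline P\,dA\Big|\lesssim\int_K\big(h_0(|\gamma|)F_0+h_1(|\gamma|)F_1\big)\,dA,
\ee
where $h_0(s):=|t|^{-1}(s^2+|t|^{-1})^{-2}$ and $h_1(s):=s^{-1}\1_{\{s\le r\}}$.

\step2 The $L^2$ bound. For fixed $v$, the polynomial $\gamma$ has real coefficients, so one of its roots lies in the closed lower half-plane. If $k_v$ is the other root, then $|\gamma|\gtrsim|k-k_v|$ on $K$. Thus, for nonincreasing $h\ge0$, the kernel $h(|\gamma|)$ has $L^s$ norm at most $C\|h(|\cdot|)\|_{L^s(\C)}$ in each of the variables $k\in K$ and $v$, uniformly in the other.

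Now $\|h_0(|\cdot|)\|_{L^1}=\pi$ and $\|h_1(|\cdot|)\|_{L^{6/5}}=Cr^{2/3}$. Young's inequality for integral operators \cite[Theorem 0.3.1]{Sogge} bounds the $L^2(dv)$ norm of \eqref{twokernels} by the stated quantity. Since $dX=t^2\,dv$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Let $f\in C^\infty_c(\C^+)$ and $K:=\supp f$. Let $\chi\in C_c^\infty(\C)$ be supported in the unit disc, with $0\le\chi\le1$ and $\chi=1$ near $0$. For $0<r\le1$ set $\chi_r:=\chi(\gamma/r)$. We abbreviate $t=t_j$ and $P=P_j$, and we consider
$$J_j:=\iint u_j(t)\,m_j\,f\chi_r\overline P\,dA\,dX .$$

\step1 The limit of $J_j$. We use the first equation of \eqref{system} and integrate by parts in $X$. The transpose of $D_k$ satisfies
$$(-\pa_y-\pa_x^2+2k\pa_x)(\overline Pg)=\overline P\,(-\pa_y-\pa_x^2+2\bar k\pa_x)g .$$
The vector field $-\pa_y+2\bar k\pa_x$ sends $\gamma$ to $-4ik_2/t$ and $\bar\gamma$ to $0$. For $w=w_1+iw_2\in\C$, write $\pa_w\chi=\bar w\psi$. Then $\psi\in C^\infty_c(\C)$, and $\int\psi\,dA=-\pi\chi(0)=-\pi$, because $\pa_w(1/\bar w)=\pi\delta_0$. With $\psi$ and $\pa_{w_1}^2\chi$ evaluated at $\gamma/r$, we obtain
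$$\overline P\,(-\pa_y-\pa_x^2+2\bar k\pa_x)\chi_r=\frac1{r^2t^2}\big(4ik_2\,\psi\,\dbar\,\overline P-(\pa_{w_1}^2\chi)\,\overline P\big).$$
We substitute $X=tv$, integrate by parts in $k$, and use $\overline P\,\dbar m_j=a_j\overline{m_j}$. This gives
$$J_j=-\frac{4i}{r^2}\iint k_2f\,\psi(\gamma/r)\,a_j\overline{m_j}\,dA\,dv+\iint\Psi_r(k,v)\,m_j\overline P\,dA\,dv,$$
where $\Psi_r\in C^\infty_c(\C^+\times\R^2)$ does not depend on $j$.

By Lemma \ref{lemdecay}, we may replace $m_j$ by $1$ in both terms, up to an error $o(1)$. The second term then tends to zero by \eqref{RL}. In the first one, $a_j\to a$ in $L^2(K)$ and $\int\psi(\gamma/r)\,dv=-\pi r^2/2k_2$. Hence, for each $r$,
\be\label{limitJ}
J_j\longrightarrow2\pi i\int fa\,dA .
\ee

\step2 Comparison with the free pairing. By the definition of $\cF$,
$$\int u_j(t)\Big(\int f\,\overline P\,dA\Big)dX=2\pi i\int f\,\cF\big(S(-t)u_j(t)\big)\,dA .$$
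The difference between $J_j$ and this quantity is $\int u_j(t)(e_1+e_2)\,dX$, where
$$e_1:=\int f(\chi_r-1)\,\overline P\,dA,\qquad e_2:=\int f\chi_r(m_j-1)\,\overline P\,dA .$$
On the support of $f(\chi_r-1)$ we have $|\gamma|\gtrsim_r\jb v$, while the $k$-derivatives of $\gamma$ are $O(\jb v)$. Two integrations by parts give $|e_1|\lesssim_r|t|^{-2}\jb v^{-2}$, so that $\|e_1\|_{L^2(dX)}\lesssim_r|t|^{-1}$.

For $e_2$ we apply Lemma \ref{lemosc}, with
$$F_0=C\eps_j,\qquad F_1=C\big(We^{\cI W}+r^{-1}\eps_j\big).$$
Here $We^{\cI W}\in L^{3/2}(K)$ by Lemma \ref{lemexp}. By Lemma \ref{lemdecay}, $\limsup_j\|e_2\|_{L^2}\le Cr^{2/3}$, with $C$ independent of $r$.

\step3 Conclusion. The norms $\|u_j(t_j)\|_{L^2}$ are bounded. We combine Step 2 with \eqref{limitJ} and \eqref{diagonal}, letting first $j\to\infty$ and then $r\to0$. This yields
$$\int f\,\cF\big(S(-t_j)u(t_j)\big)\,dA\longrightarrow\int f\,\cF u_+\,dA\qquad\mbox{for every }f\in C_c^\infty(\C^+).$$
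The functions $S(-t_j)u(t_j)$ are real and bounded in $L^2$, so they converge weakly to $u_+$. Their norms are all equal to $\|u_0\|_{L^2}=\|u_+\|_{L^2}$, so the convergence is strong. The state $u_+$ was fixed before the sequence $(t_j)$, which was subject only to $|t_j|\to\infty$. The theorem follows, with the same state in both time directions.
\end{proof}

\end{document}
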